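# Simultaneous Bootstrap Inference for High-Dimensional Multiway Arrays and U-Statistics under Unknown Degeneracy

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper constructs simultaneous confidence intervals for $p$ means of a $K$-way clustered array. The number $p$ may be exponential in a power of the smallest number of clusters, and the degeneracy of the coordinates is unrestricted. The available high-dimensional bootstrap for such arrays requires a non-degenerate first-order projection. We show that its coverage can tend to zero even when every coordinate is asymptotically normal.

We then propose a layered wild bootstrap. The estimation error is a signed sum of $2^K-1$ layers, and product multipliers reproduce a conditional law of each layer. The resulting intervals are uniformly valid. Their radius has the order of the infeasible exact critical value, with no logarithmic loss, and a hybrid version is asymptotically exact when the first-order projection dominates. The results extend to many U-statistics of any fixed order.

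**JEL Classification:** C12, C15, C23

**Keywords:** Degeneracy, high dimension, multiway clustering, U-statistics, wild bootstrap.

## 1 Introduction

Many empirical questions concern a long list of parameters at once, such as a collection of moment conditions or the constraints of a latent factor model. When the data are clustered in several dimensions, or the parameters are estimated by U-statistics, each estimation error is a sum of Hoeffding components of different orders. It is rarely known which of them matter. If the first-order component is small, the rate of convergence changes and the limit need not be Gaussian.

This paper studies simultaneous inference when the number of parameters is far larger than the sample size and the degeneracy is unknown. Existing high-dimensional results avoid this difficulty in one of three ways:

- They assume that the approximating law is Gaussian (Chen 2018; Chiang, Kato, and Sasaki 2023; Imai and Koike 2025).
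- They make it Gaussian by discarding terms, which slows the rate at degenerate points (Chen and Kato 2019; Sturma, Drton, and Leung 2024).
- They assume that the kernels have order two and are known to be canonical (Cai and Hu 2026).

To our knowledge, no available procedure is valid in high dimension under arbitrary degeneracy while retaining the rate of the full-sample estimator.

We build on the projection-based wild bootstrap of Hounyo and Lin (2026), developed for a fixed number of coefficients under two-way clustering. They attach the same multipliers to the row, column, and interaction projections, and they isolate the obstacle to consistency: the empirical row and column projections are contaminated by the interaction. Because of this contamination, the law of the estimator cannot be estimated uniformly (see also Menzel 2021).

Our approach makes the contamination part of the target. A contaminated projection is the correct one for a different random quantity, which we call a layer, once we condition on the remaining dimensions. Inclusion–exclusion then recovers the estimation error from the layers. Coverage therefore never requires an estimate of the law of that error.

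The paper makes five contributions. It (i) shows that the existing bootstrap can have limiting coverage zero; (ii) gives simultaneous intervals that are uniformly valid under any degeneracy, for every $K$; (iii) proves that their radius has the order of the exact critical value; (iv) obtains exact coverage when the first-order projection dominates, without knowing that it does, and under known complete degeneracy of any order; and (v) extends these results to U-statistics and to coordinates that converge at different rates.

Section 2 sets out the model and three regimes. Section 3 presents the bootstrap and its theory, Section 4 gives applications, and Section 5 concludes. All proofs are in the appendices.

## 2 Model Setting and Three Asymptotic Regimes

### 2.1 Multiway Arrays and Their Layers

Fix $K\ge2$ and write $[K]=\{1,\dots,K\}$. Dimension $k$ has $N_k$ clusters, and $n=\min_kN_k$. We observe $Y_{\mathbf i}\in\mathbb R^p$ for every $\mathbf i=(i_1,\dots,i_K)$ with $1\le i_k\le N_k$. The target is $\theta=EY_{\mathbf i}$, and $\bar Y$ is the sample mean. For $A\subseteq[K]$, put $\mathbf i_A=(i_k)_{k\in A}$ and $N_A=\prod_{k\in A}N_k$. We use the Aldous–Hoover–Kallenberg representation.

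**Assumption 1.** For a Borel function $f$ and i.i.d. uniform variables $U_{A,\mathbf i_A}$,
$$Y_{\mathbf i}=f\big((U_{A,\mathbf i_A})_{\emptyset\ne A\subseteq[K]}\big).$$
The function $f$, the dimension $p$, and the sizes $N_k$ may vary with $n$.

Let $\mathcal F_{-S}$ be generated by the $U_{A,\mathbf i_A}$ with $A\cap S=\emptyset$, and let $E_k=E(\,\cdot\mid\mathcal F_{-\{k\}})$. These operators commute, and $\prod_{k\in S}E_k=E(\,\cdot\mid\mathcal F_{-S})$. The Hoeffding decomposition is
$$Y_{\mathbf i}=\theta+\sum_{A\ne\emptyset}H_{A,\mathbf i_A},\qquad H_{A,\mathbf i_A}=\prod_{k\in A}(\mathrm{Id}-E_k)\prod_{k\notin A}E_k\,Y_{\mathbf i}.$$
The component $H_A$ involves only latent variables indexed by subsets of $A$, and $E_kH_A=0$ for $k\in A$. Let $\bar H_A$ be its average over $\mathbf i_A$, and let $H_{A,j}$ denote the $j$th coordinate of a generic entry. By orthogonality,
$$\sigma_j^2\equiv\operatorname{Var}(\bar Y_j)=\sum_{A\ne\emptyset}\sigma_{A,j}^2,\qquad \sigma_{A,j}^2=EH_{A,j}^2/N_A .$$

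For nonempty $S$, the **layer** of $S$ is $Z_S=\sum_{A\supseteq S}\bar H_A$. Since $\sum_{\emptyset\ne S\subseteq A}(-1)^{|S|+1}=1$,
$$\bar Y-\theta=\sum_{S\ne\emptyset}(-1)^{|S|+1}Z_S. \tag{2.1}$$
For $K=2$, the three layers are the row effect plus the interaction, the column effect plus the interaction, and the interaction alone.

Throughout, $\|x\|=\max_j|x_j|$, and $\|\xi\|_q$ is the $L^q$ norm of a scalar random variable. We set
$$\sigma=\max_j\sigma_j,\qquad \ell=\max\{4,\log p\},\qquad \lambda=\frac1{\ell\log n}.$$
The **oracle critical value** $c^\circ(\beta)$ is the $(1-\beta)$-quantile of $\|\bar Y-\theta\|$. The symbols $P^*$ and $E^*$ condition on all latent variables. The constants $c$ and $C$ depend only on $K$.

### 2.2 Three Asymptotic Regimes

**(F) First-order dominance.** The higher-order components are negligible:
$$\sum_{|A|\ge2}E\|\bar H_A\|=o(\lambda\sigma).$$

**(C) Complete degeneracy.** $H_A=0$ for every $A\ne[K]$. The error is then a $K$-linear chaos, which is in general non-Gaussian.

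**(M) Mixed orders.** This covers all remaining cases. Components of several orders may contribute, in proportions that vary with $n$ and across coordinates.

**Remark 1 (Uniformity).** Our results hold along every sequence of models that satisfies the assumptions. They therefore hold uniformly over any class with common bounds on $p$ and on the constant $B$ below. As in Hounyo and Lin (2026), the proofs pass freely to subsequences.

## 3 Layered Wild Bootstrap (LWB)

### 3.1 Bootstrapping the Layers

Fix a level $\alpha\in(0,1)$ and put $\alpha_0=\alpha/(2^K-1)$.

**Algorithm 1. Layered Wild Bootstrap**

**Step 1:** Draw independent standard normal multipliers $e_{k,i}$ for $k\le K$ and $i\le N_k$. Center them within each dimension: $\tilde e_{k,i}=e_{k,i}-\bar e_k$.

**Step 2:** For every nonempty $S$, compute
$$T_S^*=\frac1{N_{[K]}}\sum_{\mathbf i}\Big(\prod_{k\in S}\tilde e_{k,i_k}\Big)Y_{\mathbf i},\qquad T_F^*=\sum_{k=1}^KT^*_{\{k\}}.$$

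**Step 3:** Let $\hat c_S(\beta)$ be the conditional $(1-\beta)$-quantile of $\|T_S^*\|$, and write $\hat c_S=\hat c_S(\alpha_0)$. Let $\hat R_F$ be the conditional $(1-\alpha)$-quantile of $\|T_F^*\|$.

**Step 4:** Report the intervals $\bar Y_j\pm\hat R$, $j\le p$, with one of the radii in Section 3.2.

Centering the multipliers is equivalent to applying them to the empirical projection of the data on the dimensions in $S$. It removes $\theta$ and every $H_A$ with $A\not\supseteq S$. Thus $T_S^*$ contains exactly the components of $Z_S$. We treat bootstrap quantiles as computed without simulation error.

**Assumption 2.** $\sigma>0$, and for some $B=B_n\ge1$:

(i) $\|H_{A,j}\|_\ell\le B\sigma N_A^{1/2}$ for all $A$ and $j$;

(ii) $B\,\ell^{K+2}\log^2n=o(n^{1/6})$.

Part (i) holds whenever $\|H_{A,j}\|_\ell\le B\|H_{A,j}\|_2$. It allows any component to vanish, or to shrink at any rate. For fixed $p$ it involves a fixed number of moments. Part (ii) allows $\log p$ to grow as a power of $n$. The relative sizes of $N_1,\dots,N_K$ are unrestricted.

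The usual non-degenerate setting is a special case. Suppose that $\|Y_{\mathbf i,j}\|_\ell\le M$ for all $j$, and that some $H_{\{k\},j}$ with $N_k=O(n)$ has variance bounded away from zero. Then (i) holds with $B=O(M)$. If (ii) also holds, Lemma B.1 shows that the model is in regime (F).

### 3.2 Three Critical Values

**LWB-F (First order).** The radius $\hat R_F$ is that of the multiplier bootstrap of Chiang, Kato, and Sasaki (2023). Outside regime (F), it can fail completely.

**Proposition 3.1 (Failure of first-order inference).** *There is a sequence of models with $K=2$ and $N_1=N_2=p=n$ that satisfies Assumptions 1–2 and has the following properties.*

*(a) In every coordinate, the first-order components carry a share of the variance that tends to one, and $(\bar Y_j-\theta_j)/\sigma_j$ is asymptotically standard normal.*

*(b) $P(\|\bar Y-\theta\|\le\hat R_F)\to0$.*

*(c) Coverage also tends to zero if the critical value is taken from $N(0,\operatorname{Var}\bar Y)$.*

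It is therefore not enough to check that each coordinate is in a Gaussian regime. The maximum is attained in a coordinate where the interaction is atypically large.

**LWB-A (All layers).** Identity (2.1) suggests the radius
$$\hat R_A=\sum_{S\ne\emptyset}\hat c_S .$$

**Theorem 3.1 (LWB-A).** *Under Assumptions 1–2, in every regime:*

*(a) $\liminf P(\|\bar Y-\theta\|\le\hat R_A)\ge1-\alpha$;*

*(b) $\hat R_A/c^\circ(\alpha)=O_P(1)$.*

Part (b) is an oracle inequality for each model. The radius adapts to the order of degeneracy, to the shape of the limit, and to the dependence among the $p$ coordinates.

**LWB-H (Hybrid).** In regime (F), LWB-A is needlessly conservative. We therefore define
$$\hat R_H=\begin{cases}\hat R_F,&\text{if }\sum_{|S|\ge2}\hat c_S\le\lambda\hat R_F,\\ \hat R_A,&\text{otherwise.}\end{cases}$$

**Theorem 3.2 (LWB-H).** *Under Assumptions 1–2, both conclusions of Theorem 3.1 hold for $\hat R_H$ in every regime. In regime (F), moreover,*
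$$P(\hat R_H=\hat R_F)\to1\qquad\text{and}\qquad P(\|\bar Y-\theta\|\le\hat R_H)\to1-\alpha .$$

Validity does not require any separation between regimes. Whenever the choice between the two radii remains random in the limit, the smaller one is already valid.

If complete degeneracy is known, for example because it follows from a null hypothesis, one layer suffices.

**Theorem 3.3 (Complete degeneracy).** *Under Assumptions 1–2, in regime (C),*
$$P\big(\|\bar Y-\theta\|\le\hat c_{[K]}(\alpha)\big)\to1-\alpha .$$

### 3.3 Discussion

#### 3.3.1 Relation to Existing Methods

1. Menzel (2021), Davezies, D'Haultfœuille, and Guyonvarch (2025), and Hounyo and Lin (2026) treat degeneracy for a fixed number of parameters. LeMinh (2026) does so for a scalar U-statistic of a two-way array. See also Hounyo, Lin, Song, and Wang (2026) on uniform inference with two dimensions. Theorems 3.1–3.2 allow any $K$ together with $p\gg n$.

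2. Chiang, Kato, and Sasaki (2023) allow $p\gg n$, with a weaker growth condition than ours, but require non-degeneracy. LWB-H reproduces their intervals in regime (F) and remains valid outside it.

3. Imai and Koike (2025) allow the dominant order to be unknown, under contraction conditions that make the approximation Gaussian. Cai and Hu (2026) obtain chaos approximations and a multiplier bootstrap for canonical kernels of order two. We require neither Gaussianity nor knowledge of the degeneracy.

4. Several ingredients come from earlier work. Product multipliers go back to Dehling and Mikosch (1994), Owen and Eckles (2012), and Menzel (2021). Conditioning on one clustering dimension is used by Davezies et al. (2025). Identity (2.1) is the counterpart, for the error itself, of the variance formula of Cameron, Gelbach, and Miller (2011). Data-driven switching between two procedures appears in Hounyo and Lin (2026) and LeMinh (2026). What is new is the conditional bootstrap of every layer in high dimension, together with the resulting coverage and oracle bounds.

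#### 3.3.2 Alternatives and Limitations

One could average $M$ disjoint diagonal blocks and treat them as independent observations, in the spirit of LeMinh's conservative test. A Gaussian approximation then requires $M\to\infty$. Blocking multiplies the standard deviation of $\bar H_A$ by $M^{(|A|-1)/2}$, so this route does not give Theorem 3.1(b).

Our guarantees also have limits. Outside (F), LWB-H is in general conservative, and the constant in the oracle inequality grows with $K$. The exponents in Assumption 2(ii) are not optimized. The latent variables are independent, so serially or spatially dependent common effects are not covered.

## 4 Applications

### 4.1 Many U-Statistics

Let $X_1,\dots,X_{Kn}$ be i.i.d. in a Borel space. Let $h$ be a symmetric $\mathbb R^p$-valued kernel of order $K$ with mean $\theta$, and let $U$ be the complete U-statistic. Split the sample into $K$ blocks of size $n$, and define
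$$Y_{\mathbf i}=h\big(X^{(1)}_{i_1},\dots,X^{(K)}_{i_K}\big),$$
where $X^{(k)}_i$ is observation $i$ of block $k$. This array satisfies Assumption 1, and $H_A$ is the Hoeffding projection $\pi_{|A|}h$. The estimators $\bar Y$ and $U$ have the same first-order component, so splitting costs nothing to first order.

**Corollary 4.1.** *If this array satisfies Assumption 2, then Theorems 3.1–3.3 apply, and*
$$\hat R_H\le\hat R_A=O_P\big(E\|U-\theta\|\big).$$

The intervals thus attain the maximal error of the complete U-statistic, whatever its degeneracy. Theorem 3.3 gives an exact test for canonical kernels of any order, with no condition on their spectra.

As an example, let $X_i\sim N(0,\Sigma)$, and let $\theta$ consist of $p$ polynomials of degree at most $K$ in the entries of $\Sigma$. The tetrads tested by Sturma, Drton, and Leung (2024) are of this form. The natural unbiased kernels and their projections are Gaussian polynomials of degree at most $2K$. By hypercontractivity, Assumption 2(i) holds with $B=\ell^K$ for every $\Sigma$. If $\ell^{2K+2}\log^2n=o(n^{1/6})$, the intervals are therefore valid uniformly over all covariance matrices with $\sigma>0$, including singular points of the constraints.

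### 4.2 Coordinates with Different Rates

All results apply to $Y_{\mathbf i,j}/\omega_j$ for fixed weights $\omega_j>0$, provided that the rescaled array satisfies Assumption 2. The weights may also be estimated from an independent subarray.

Divide each dimension into two equal halves. Use the first diagonal block to compute
$$\omega_j=\sum_{S\ne\emptyset}\big(E^*T_{S,j}^{*2}\big)^{1/2},$$
replacing any zero by one. Apply LWB-H to the rescaled second diagonal block, and let $w_j=\omega_j\hat R_H$ be the half-width for $\theta_j$.

**Corollary 4.2.** *Suppose that Assumptions 1 and 2(ii) hold, and that $\sigma_j>0$ and $\|H_{A,j}\|_\ell\le B\|H_{A,j}\|_2$ for all $A$ and $j$. Then these intervals have simultaneous limiting coverage at least $1-\alpha$, and*
$$\max_j\,w_j/\sigma_j=O_P\big((B\ell^{K/2})^{K+1}\big).$$

When $B$ is bounded or polylogarithmic in $p$, each interval thus shrinks at the rate of its own coordinate, up to powers of $\log p$.

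## 5 Conclusion

This paper removes the non-degeneracy condition from high-dimensional inference for multiway arrays and U-statistics. The law of the estimation error cannot be estimated uniformly, but a conditional law of each of its layers can. Adding the layers' critical values gives uniformly valid simultaneous intervals of oracle order, and the hybrid recovers the existing exact intervals when the first-order projection dominates. The analysis is asymptotic, and finite-sample performance remains to be studied.

## Appendix A: Proofs of the Main Theorems

Put
$$\varepsilon=\frac{\sigma}{\ell\log^2n}=\frac{\lambda\sigma}{\log n}.$$
For a family $\mathcal A$ of nonempty subsets of $[K]$ and a nonempty set $S$, define
$$Z(\mathcal A)=\sum_{A\in\mathcal A}\bar H_A,\qquad Z^*(\mathcal A,S)=\sum_{A\in\mathcal A}\frac1{N_A}\sum_{\mathbf i_A}\Big(\prod_{k\in A\cap S}\tilde e_{k,i_k}\Big)H_{A,\mathbf i_A}.$$
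For $\mathcal A=\{A:A\supseteq S\}$, these equal $Z_S$ and $T_S^*$.

Let $\rho_A$ be a median of $\|\bar H_A\|$, and set $\rho=\max_A\rho_A$ and $\rho_2=\max_{|A|\ge2}\rho_A$. We write $\xi\asymp_Pr$ if both $\xi/r$ and $r/\xi$ are $O_P(1)$. The lemmas used below are proved in Appendix B.

### A.1 Proof of Theorem 3.1

Part (b) follows from Lemma B.4(b) and (c). For part (a), fix a small $\gamma>0$.

**Step 1: Coverage of one layer.** Let $u_S$ be the $(1-\alpha_0-2\gamma)$-quantile of $\|Z_S\|$ given $\mathcal F_{-S}$. Apply (B.2) with $t=u_S-2\varepsilon$:
$$P^*(\|T_S^*\|\le u_S-2\varepsilon)\le P(\|Z_S\|\le u_S-\varepsilon\mid\mathcal F_{-S})+o_P(1)\le1-\alpha_0-2\gamma+o_P(1).$$
Hence $\hat c_S(\alpha_0+\gamma)\ge u_S-2\varepsilon$ with probability tending to one, and
$$P\big(\|Z_S\|>\hat c_S(\alpha_0+\gamma)+2\varepsilon\big)\le\alpha_0+2\gamma+o(1).\tag{A.1}$$

**Step 2: Separation of quantiles.** Let $c'=\hat c_S(\alpha_0+\gamma)$, and suppose that $c'>0$. Then
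$$P^*\big(\|T_S^*\|\le c'/(1+\lambda)\big)\le1-\alpha_0-\gamma .$$
By Lemma B.3, the interval $(c'/(1+\lambda),(1+\lambda)c']$ has bootstrap mass $o(1)$, uniformly in the data. Therefore, for large $n$,
$$\hat c_S\ge(1+\lambda)\,\hat c_S(\alpha_0+\gamma).\tag{A.2}$$
This inequality is trivial if $c'=0$.

**Step 3: Recombination.** By (2.1), (A.1), and (A.2), with probability at least $1-\alpha-2^{K+1}\gamma-o(1)$,
$$\|\bar Y-\theta\|\le\hat R_A/(1+\lambda)+2^{K+1}\varepsilon .$$
Lemma B.4 gives $\hat R_A\asymp_P\rho$ and $\rho\ge c\sigma$. Hence $\lambda\hat R_A/\varepsilon\to\infty$ in probability, and the right side is at most $\hat R_A$ with probability tending to one. Let $\gamma\downarrow0$. ∎

### A.2 Proof of Theorem 3.2

A union bound gives $P^*(\|T_F^*\|>\sum_k\hat c_{\{k\}})\le K\alpha_0\le\alpha$. Thus
$$\hat R_F\le\hat R_H\le\hat R_A,\tag{A.3}$$
which proves the oracle inequality. For coverage, pass to a subsequence along which $\rho_2/(\lambda\rho)$ converges in $[0,\infty]$. Recall that $\varepsilon=o(\lambda\rho)$.

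**Case 1: The limit is infinite.** Lemma B.4(b) gives $\sum_{|S|\ge2}\hat c_S\asymp_P\rho_2$, while $\lambda\hat R_F=O_P(\lambda\rho)=o_P(\rho_2)$. So $\hat R_H=\hat R_A$ with probability tending to one, and Theorem 3.1 applies.

**Case 2: The limit is finite.** Let $\mathcal A_1$ be the family of singletons. By Lemma B.4(a),
$$\bar Y-\theta=Z(\mathcal A_1)+O_P(\lambda\rho).$$
On the bootstrap side,
$$T_F^*=Z^*(\mathcal A_1,[K])+\sum_k\ \sum_{A\ni k,\ |A|\ge2}Z^*(\{A\},\{k\}).$$
By (B.4) and Lemma B.4(a), each term of the double sum is $O_P(\rho_A+\varepsilon)=O_P(\lambda\rho)$.

Both remainders are therefore $o_P(\kappa)$, where $\kappa=\rho/(\ell\sqrt{\log n})$, and $\varepsilon=o(\kappa)$. Since $\mathcal F_{-[K]}$ is trivial, Lemma B.2 with $\mathcal A=\mathcal A_1$ and $S=[K]$ verifies (B.6) for $T^*=T_F^*$. Lemma B.5 then gives
$$P(\|\bar Y-\theta\|\le\hat R_F)\to1-\alpha\qquad\text{and}\qquad\hat R_F\asymp_P\rho .$$
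By (A.3), $\hat R_H$ is valid.

In regime (F), Markov's inequality gives $\rho_2=o(\lambda\rho)$, so Case 2 applies. Moreover, $\sum_{|S|\ge2}\hat c_S=O_P(\rho_2+\varepsilon)=o_P(\lambda\hat R_F)$. Hence $P(\hat R_H=\hat R_F)\to1$. ∎

### A.3 Proof of Theorem 3.3

Here $\bar Y-\theta=Z_{[K]}$. Lemma B.2 with $\mathcal A=\{[K]\}$ and $S=[K]$ verifies (B.6) for $T^*=T^*_{[K]}$. Apply Lemma B.5. ∎

## Appendix B: Technical Lemmas

We use the following published results.

- **Rio (2009).** For martingale differences $\xi_i$ and $q\ge2$, $\|\sum_i\xi_i\|_q^2\le(q-1)\sum_i\|\xi_i\|_q^2$.
- **Efron–Stein** (Boucheron, Lugosi, and Massart 2013, Section 3.1). If $a$ is a square-integrable function of independent variables and $a_i$ does not depend on the $i$th one, then $\operatorname{Var}a\le\sum_iE(a-a_i)^2$.
- **Anderson (1955).** If $G$ is a centered Gaussian vector, then $P(\|x+G\|\le t)\le P(\|G\|\le t)$ for every $x$.
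- **Nazarov** (Chernozhukov, Chetverikov, and Kato 2017). If $G\in\mathbb R^d$ is centered Gaussian with all variances at least $s^2$, then $P(t<\max_jG_j\le t+\delta)\le(\delta/s)(\sqrt{2\log d}+2)$.
- **Carbery and Wright (2001, Theorem 8).** If $\Gamma$ is a nonzero polynomial of degree at most $K$ in Gaussian variables, with values in a Banach space, then $P(\|\Gamma\|\le xE\|\Gamma\|)\le Cx^{1/K}$ for $0<x\le1$.
- **Hypercontractivity** (Janson 1997, Chapter 5). A scalar Gaussian polynomial of degree at most $d$ satisfies $\|\Gamma\|_q\le(q-1)^{d/2}\|\Gamma\|_2$ for $q\ge2$. Consequently, $\|\Gamma\|_2\le3^d\|\Gamma\|_1$.

Assumptions 1–2 are in force in this appendix.

### B.1 Moment Bounds

**Lemma B.1.** *(a) Let $J,A'\subseteq A$ and $q\ge2$. With the indices outside $A'$ held fixed,*
$$\Big\|\sum_{\mathbf i_{A'}}\Big(\prod_{k\in J}e_{k,i_k}\Big)H_{A,\mathbf i_A,j}\Big\|_q\le q^{(|A'|+|J|)/2}N_{A'}^{1/2}\|H_{A,j}\|_q .$$

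*(b) For all $A$ and $j$,*
$$\Big\|N_A^{-1}\sum_{\mathbf i_A}H^2_{A,\mathbf i_A,j}-EH_{A,j}^2\Big\|_{\ell/2}\le C\ell^{K/2}n^{-1/2}\|H_{A,j}\|_\ell^2 .$$

*Proof.* Fix $k\in A'$, and condition on $\mathcal F_{-\{k\}}$ and the multipliers of the other dimensions. The partial sums with different values of $i_k$ are then independent and centered, so Rio's inequality applies. Repeat this for each dimension in $A'$, and use $\|e_{k,i}\|_q\le\sqrt q$. This proves (a).

For (b), the squared entries themselves form an array of the type in Assumption 1. Its Hoeffding components have $L^{\ell/2}$ norm at most $2^K\|H_{A,j}\|_\ell^2$. Apply (a) to each of them with $q=\ell/2$ and $J=\emptyset$. ∎

Since $p^{1/\ell}\le\exp(1)$, taking a maximum over $j$ costs only a constant factor in $L^\ell$ or $L^{\ell/2}$. Put $b=B\ell^K\sigma$, and let
$$\Gamma_{A,J}=N_A^{-1}\sum_{\mathbf i_A}\Big(\prod_{k\in J}e_{k,i_k}\Big)H_{A,\mathbf i_A}.$$
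For $k\in A$, let $\Gamma^{k,i}_{A,J}$ be the part of this sum with $i_k=i$. Lemma B.1(a) and Assumption 2(i) give
$$\big(E\|\Gamma_{A,J}\|^\ell\big)^{1/\ell}\le Cb,\qquad \big(E\|\Gamma^{k,i}_{A,J}\|^\ell\big)^{1/\ell}\le CbN_k^{-1/2}.\tag{B.1}$$

### B.2 Conditional Bootstrap Approximation

**Lemma B.2.** *Let $Z=Z(\mathcal A)$ and $Z^*=Z^*(\mathcal A,S)$. For every sequence of $\mathcal F_{-S}$-measurable thresholds $t$,*
$$P^*(\|Z^*\|\le t)\le P(\|Z\|\le t+\varepsilon\mid\mathcal F_{-S})+o_P(1),\tag{B.2}$$
$$P(\|Z\|\le t\mid\mathcal F_{-S})\le P^*(\|Z^*\|\le t+\varepsilon)+o_P(1).\tag{B.3}$$
*In particular, uniformly over deterministic $t$,*
$$P(\|Z^*\|\le t)\le P(\|Z\|\le t+\varepsilon)+o(1),\qquad P(\|Z\|\le t)\le P(\|Z^*\|\le t+\varepsilon)+o(1).\tag{B.4}$$

*Proof.* We use the smooth maximum of Chernozhukov, Chetverikov, and Kato (2013). Let $\varphi$ be a fixed smooth nonincreasing function that equals one on $(-\infty,0]$ and zero on $[1,\infty)$. With $\tau=2\log(2p)/\varepsilon$, set
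$$F(x)=\varphi\Big(\frac2\varepsilon\Big[\frac1\tau\log\sum_j(e^{\tau x_j}+e^{-\tau x_j})-t\Big]-1\Big).$$
Then $1\{\|x\|\le t\}\le F(x)\le1\{\|x\|\le t+\varepsilon\}$. For $m=1,2,3$, the absolute values of the $m$th partial derivatives of $F$ sum to at most $C\ell^{m-1}\varepsilon^{-m}$. It suffices to show that
$$E\big|E^*F(Z^*)-E(F(Z)\mid\mathcal F_{-S})\big|\to0,\tag{B.5}$$
with a bound that does not depend on $t$. For $J\subseteq S$, let $Z^J=\sum_{A\in\mathcal A}\Gamma_{A,A\cap J}$, so that $Z^\emptyset=Z$.

**Step 1: Inserting the multipliers.** Take $k\in S\setminus J$. Let $\mathcal G$ be generated by $\mathcal F_{-\{k\}}$ and the multipliers of the dimensions in $J$. Note that $\mathcal G\supseteq\mathcal F_{-S}$. We can write
$$Z^J=x+\sum_{i\le N_k}D_i,\qquad Z^{J\cup\{k\}}=x+\sum_{i\le N_k}e_{k,i}D_i .$$
Here $x$ collects the terms with $k\notin A$ and is $\mathcal G$-measurable.

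Given $\mathcal G$, the pairs $(D_i,e_{k,i})$ are independent. The vectors $D_i$ and $e_{k,i}D_i$ are conditionally centered and have the same conditional covariance. Replace one by the other for each $i$ in turn, and expand $F$ to third order. The first- and second-order terms cancel. By (B.1), the remainders have total expectation at most $C\ell^2\varepsilon^{-3}b^3N_k^{-1/2}$. Adding the dimensions in $S$ one at a time gives
$$E\big|E\big(F(Z^S)-F(Z)\mid\mathcal F_{-S}\big)\big|\le CB^3\ell^{3K+5}n^{-1/2}\log^6n\to0 .$$

**Step 2: Concentration of the bootstrap law.** Let $a=E^*F(Z^S)$. Because the $E_k$ are commuting orthogonal projections,
$$E\big(a-E(a\mid\mathcal F_{-S})\big)^2\le\sum_{k\in S}E(a-E_ka)^2 .$$
Fix $k\in S$, and use the notation of Step 1 with $J=S\setminus\{k\}$. Given $\mathcal F_{-\{k\}}$, the quantity $a$ is a function of $N_k$ independent groups of latent variables, one for each value of $i_k$.

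The variable $a_i=E^*F(Z^S-e_{k,i}D_i)$ does not depend on group $i$. Expand $F$ to second order. The linear term vanishes because $e_{k,i}$ is centered and independent of everything else. Hence $|a-a_i|\le C\ell\varepsilon^{-2}E^*\|D_i\|^2$. The Efron–Stein inequality and (B.1) give
$$E(a-E_ka)^2\le C\ell^2\varepsilon^{-4}b^4N_k^{-1}\le CB^4\ell^{4K+6}n^{-1}\log^8n\to0 .$$

**Step 3: Centering.** Expand the products of the $e_{k,i_k}-\bar e_k$. The difference $Z^*-Z^S$ is a signed sum of boundedly many terms
$$\Big(\prod_{k\in J}\bar e_k\Big)\Gamma_{A,(A\cap S)\setminus J},\qquad\emptyset\ne J\subseteq A\cap S.$$
The two factors are independent, and $\bar e_k\sim N(0,1/N_k)$. Thus $E\|Z^*-Z^S\|\le Cbn^{-1/2}=o(\varepsilon)$, which implies $E|F(Z^*)-F(Z^S)|\to0$.

The three steps prove (B.5). ∎

### B.3 Relative Anti-Concentration

Scale-free bounds of the following kind are studied by Vijaykumar (2026). We derive the version needed here from Nazarov's inequality.

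**Lemma B.3.** *Let $T^*$ be $T_F^*$ or any $T_S^*$. For all $t>0$ and $0<\eta<1$,*
$$P^*\big(t<\|T^*\|\le(1+\eta)t\big)\le C\eta\,\big(\ell+\log(1/\eta)\big).$$
*In particular, this probability tends to zero if $\eta=O(1/(\ell\sqrt{\log n}))$.*

*Proof.* Given the data, $T_F^*$ is centered Gaussian. So is $T_S^*$ if we also condition on the multipliers of all but one dimension in $S$. It therefore suffices to treat a centered Gaussian vector $G\in\mathbb R^p$.

Put $s=t/\sqrt{2(\ell+\log(1/\eta))}$. The probability that $|G_j|>t$ for some coordinate with variance below $s^2$ is at most $2p\exp(-t^2/(2s^2))\le2\eta$. Apply Nazarov's inequality to the remaining coordinates and their negatives, with $\delta=\eta t$. ∎

### B.4 Orders of the Critical Values

**Lemma B.4.** *(a) $\|\bar H_A\|=O_P(\rho_A+\varepsilon)$. If $\rho_A/\varepsilon\to\infty$, then $\|\bar H_A\|\asymp_P\rho_A$. Moreover, $\rho\ge c\sigma$ for large $n$.*

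*(b) $\hat R_A\asymp_P\rho$ and $\sum_{|S|\ge2}\hat c_S=O_P(\rho_2+\varepsilon)$. If $\rho_2/\varepsilon\to\infty$, then $\sum_{|S|\ge2}\hat c_S\asymp_P\rho_2$.*

*(c) $\|\bar Y-\theta\|\asymp_P\rho$. Hence $c^\circ(\beta)$ has exact order $\rho$ for each fixed $\beta\in(0,1)$.*

*Proof.* **(a)** Let $\Gamma^*=Z^*(\{A\},A)$ and $M^*=E^*\|\Gamma^*\|$. The average $\bar H_A$ is independent of $\mathcal F_{-A}$. By (B.2) and (B.3), with probability tending to one,
$$P^*(\|\Gamma^*\|\le\rho_A+\varepsilon)\ge\tfrac14,\qquad P^*(\|\Gamma^*\|>\rho_A-2\varepsilon)\ge\tfrac14 .$$
Apply the Carbery–Wright inequality to the first bound and Markov's inequality to the second. This gives
$$(\rho_A-2\varepsilon)/4\le M^*\le C(\rho_A+\varepsilon).$$
The same two inequalities now show that $\|\Gamma^*\|=O_P(\rho_A+\varepsilon)$, and that $\|\Gamma^*\|\asymp_P\rho_A$ when $\rho_A/\varepsilon\to\infty$. By (B.4), both statements transfer to $\bar H_A$.

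Next choose $j$ and $A$ with $\sigma_{A,j}^2\ge2^{-K}\sigma^2$. By Lemma B.1(b),
$$E^*(\Gamma_{A,A})_j^2=N_A^{-2}\sum_{\mathbf i_A}H_{A,\mathbf i_A,j}^2=\sigma_{A,j}^2+o_P(\sigma^2).$$
Hypercontractivity and Step 3 of Lemma B.2 give $M^*\ge c\sigma$ with probability tending to one. Since $\varepsilon=o(\sigma)$, it follows that $\rho\ge c\sigma$ for large $n$.

**(b)** Let $\mathcal U$ be either the family of all nonempty sets or the family of sets with at least two elements. Put $r=\max_{A\in\mathcal U}\rho_A$. Both families are closed under taking supersets. For $S\in\mathcal U$, part (a) and (B.4) therefore give $\|T_S^*\|=O_P(r+\varepsilon)$. Applying Markov's inequality to the conditional tail probability yields $\hat c_S=O_P(r+\varepsilon)$.

Now suppose that $r/\varepsilon\to\infty$, which always holds for the first family. Pass to a subsequence along which every $\rho_A/r$, $A\in\mathcal U$, converges. Choose $S\in\mathcal U$ maximal under inclusion among the sets with a positive limit. Then $Z_S=\bar H_S+o_P(r)$, so $\|Z_S\|\asymp_Pr$.

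By (B.4), $P(\|T_S^*\|\le x_nr)\to0$ for every sequence $x_n\to0$. The corresponding conditional probability is then $o_P(1)$. Hence $\hat c_S>x_nr$ with probability tending to one, which proves the lower bound.

**(c)** The upper bound follows from (a). For the lower bound, let $\mathcal U$ be the family of all nonempty sets, and take $S$ as in (b).

Fix $k\in S$, and condition on the data and the multipliers of the other dimensions. In $Z^*(\mathcal U,S)$, the terms with $k\in A$ form a centered Gaussian vector and the other terms are constant. By Anderson's inequality, deleting the constant terms cannot decrease the probability of $\{\|\cdot\|\le t\}$. Doing this successively for all $k\in S$ leaves $T_S^*$. Together with (B.4), this gives
$$P(\|\bar Y-\theta\|\le t)\le P(\|T_S^*\|\le t+\varepsilon)+o(1).$$
By the proof of (b), the right side tends to zero when $t=o(\rho)$. ∎

### B.5 Exact Calibration

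**Lemma B.5.** *Let $T^*$ be $T_F^*$ or $T^*_{[K]}$, and let $\kappa=\rho/(\ell\sqrt{\log n})$. Suppose that, for every deterministic sequence $t$,*
$$\begin{aligned}P^*(\|T^*\|\le t)&\le P(\|\bar Y-\theta\|\le t+\kappa)+o_P(1),\\ P(\|\bar Y-\theta\|\le t)&\le P^*(\|T^*\|\le t+\kappa)+o_P(1).\end{aligned}\tag{B.6}$$
*Then the conditional $(1-\alpha)$-quantile $\hat c$ of $\|T^*\|$ satisfies $P(\|\bar Y-\theta\|\le\hat c)\to1-\alpha$ and $\hat c\asymp_P\rho$.*

*Proof.* Fix $\beta\in(0,1)$ and let $t=c^\circ(\beta)$, which has exact order $\rho$. By (B.6),
$$P^*(\|T^*\|\le t-2\kappa)-o_P(1)\le1-\beta\le P(\|\bar Y-\theta\|\le t)\le P^*(\|T^*\|\le t+\kappa)+o_P(1).$$
By Lemma B.3, the two bootstrap probabilities differ by $o(1)$. Thus $P(\|\bar Y-\theta\|\le t)\to1-\beta$, and $P^*(\|T^*\|\le t)\to1-\beta$ in probability.

Take $\beta=\alpha\pm\gamma$. Then $c^\circ(\alpha+\gamma)\le\hat c\le c^\circ(\alpha-\gamma)$ with probability tending to one, so $\hat c\asymp_P\rho$. Letting $\gamma\downarrow0$ gives the coverage statement. ∎

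## Appendix C: Proofs of the Proposition and Corollaries

### C.1 Proof of Proposition 3.1

Let $\mu=\sqrt{\log p}$, let the $a_{ij}$ and $a'_{tj}$ be i.i.d. standard normal, and set
$$Y_{(i,t),j}=(a_{ij}+\mu/\sqrt n)(a'_{tj}+\mu/\sqrt n).$$
Then $\sigma_j^2=(2\mu^2+1)/n^2$, and Assumption 2 holds with $B=\ell$. Put $W_j=n^{-1/2}\sum_ia_{ij}$ and $W_j'=n^{-1/2}\sum_ta'_{tj}$. These variables are i.i.d. standard normal, and
$$n(\bar Y_j-\theta_j)=\mu(W_j+W_j')+W_jW_j' .$$
Since $\mu\to\infty$, part (a) follows.

The event $\{\min(W_j,W_j')\ge0.99\mu\}$ has probability $p^{-0.9801+o(1)}$. With probability tending to one, it occurs for some $j$, and then
$$n\|\bar Y-\theta\|\ge2.96\,\mu^2 .$$

Let $s_j^2$ and $s_j'^2$ be the sample variances of the $a_{ij}$ and the $a'_{tj}$. They tend to one in probability, uniformly in $j$. Given the data, $nT^*_{F,j}=v_jG_j$, where $G_j$ is standard normal and
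$$v_j^2=(W_j'+\mu)^2s_j^2+(W_j+\mu)^2s_j'^2 .$$
Hence, uniformly in $j$,
$$v_j\le(1+o_P(1))\Big(\sqrt{W_j^2+W_j'^2}+\sqrt2\,\mu\Big).$$
Each $W_j^2+W_j'^2+G_j^2$ is $\chi^2_3$. By a union bound, their maximum is at most $(2+o_P(1))\mu^2$. Furthermore,
$$\max\{(x+\sqrt2\mu)y:\ x^2+y^2\le2\mu^2\}=\tfrac{3\sqrt3}2\mu^2<2.6\,\mu^2 .$$
It follows that $n\|T_F^*\|\le2.7\mu^2$ with probability tending to one. The same bound then holds for $n\hat R_F$, which proves (b).

Finally, the critical value from $N(0,\operatorname{Var}\bar Y)$ is at most $(1+o(1))\sigma\sqrt{2\log p}=(2+o(1))\mu^2/n$. This proves (c). ∎

### C.2 Proof of Corollary 4.1

Only the last bound requires proof. By Lemma B.4(b) and Markov's inequality, $\hat R_A=O_P(\max_AE\|\bar H_A\|)$. We bound this maximum by a standard decoupling argument (see de la Peña and Giné 1999).

Let $V_k$ be the sum of $\pi_kh$ over all $k$-subsets of the $Kn$ observations. Then
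$$U-\theta=\sum_{k=1}^K\binom Kk\binom{Kn}k^{-1}V_k .$$
The operator $E_l$ integrates out block $l$. It annihilates the terms of $V_k$ that meet this block and fixes the others. For $|A|=k$, therefore,
$$n^k\bar H_A=\prod_{l\in A}(\mathrm{Id}-E_l)\prod_{l\notin A}E_l\,V_k,\qquad\text{so}\qquad E\|\bar H_A\|\le2^kn^{-k}E\|V_k\| .$$

Now keep each observation independently with probability $x$, integrate out the others, and average over the selection. This maps $U-\theta$ to
$$\sum_kx^k\binom Kk\binom{Kn}k^{-1}V_k .$$
By Jensen's inequality, this polynomial has expected norm at most $E\|U-\theta\|$ for every $x\in[0,1]$. Its coefficients are fixed linear combinations of its values at $x=1/K,2/K,\dots,1$. Hence $n^{-k}E\|V_k\|\le CE\|U-\theta\|$. ∎

### C.3 Proof of Corollary 4.2

Halving the dimensions changes each $\sigma_j$ by a bounded factor, so let all notation refer to one block. The two blocks are independent. For any positive weights, the rescaled second block satisfies Assumption 2 with the same $B$. By Remark 1, Theorem 3.2 and Lemma B.4 apply conditionally on the first block. This proves coverage.

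Put $\Lambda=B\ell^{K/2}$. For $A\supseteq S$, let $\hat s_{S,A,j}$ be the bootstrap standard deviation of the $j$th coordinate of $Z^*(\{A\},S)$ in the first block. Centering is an orthogonal projection, so
$$\hat s_{S,A,j}^2\le N_S^{-2}\sum_{\mathbf i_S}\Big(N_{A\setminus S}^{-1}\sum_{\mathbf i_{A\setminus S}}H_{A,\mathbf i_A,j}\Big)^2 .$$
Lemma B.1(a) gives $\hat s_{S,A,j}\le O_P(\Lambda)\sigma_{A,j}$ uniformly in $j$. In particular, $\omega_j\le O_P(\Lambda)\sigma_j$ whenever $\omega_j$ has not been replaced by one.

For $A=S$, Lemma B.1(b) shows that $N_S^{-2}\sum_{\mathbf i_S}H^2_{S,\mathbf i_S,j}=(1+o_P(1))\sigma_{S,j}^2$ uniformly in $j$. Centering changes the square root of this quantity by at most
$$\sum_{k\in S}\Big(N_S^{-2}\sum_{\mathbf i_S}\Big(N_k^{-1}\sum_{i_k}H_{S,\mathbf i_S,j}\Big)^2\Big)^{1/2}.$$
By Lemma B.1(a), this is $O_P(B\sqrt{\ell/n})\,\sigma_{S,j}$ uniformly in $j$. Thus, with probability tending to one, $\hat s_{S,S,j}\ge\sigma_{S,j}/2$ for all $S$ and $j$. The triangle inequality yields
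$$\sigma_{S,j}\le2\big(E^*T_{S,j}^{*2}\big)^{1/2}+O_P(\Lambda)\sum_{A\supsetneq S}\sigma_{A,j}.$$
Induction downward from $S=[K]$ shows that no weight is replaced, with probability tending to one, and that $\max_j\sigma_j/\omega_j=O_P(\Lambda^{K-1})$.

In the second block, Lemma B.4(b) and Lemma B.1(a) give $\hat R_H=O_P(\Lambda\max_j\sigma_j/\omega_j)=O_P(\Lambda^K)$. Multiplying by $\omega_j\le O_P(\Lambda)\sigma_j$ completes the proof. ∎

## References

Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. *Proceedings of the American Mathematical Society* 6.

Boucheron, S., G. Lugosi, and P. Massart (2013). *Concentration Inequalities*. Oxford University Press.

Cai, L. and Q. Hu (2026). Approximation theorems for high-dimensional canonical U-statistics: Gaussian chaos and phase transition. arXiv:2609.20529.

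Cameron, A. C., J. B. Gelbach, and D. L. Miller (2011). Robust inference with multiway clustering. *Journal of Business & Economic Statistics* 29.

Carbery, A. and J. Wright (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Mathematical Research Letters* 8.

Chen, X. (2018). Gaussian and bootstrap approximations for high-dimensional U-statistics and their applications. *Annals of Statistics* 46.

Chen, X. and K. Kato (2019). Randomized incomplete U-statistics in high dimensions. *Annals of Statistics* 47.

Chernozhukov, V., D. Chetverikov, and K. Kato (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. *Annals of Statistics* 41.

Chernozhukov, V., D. Chetverikov, and K. Kato (2017). Detailed proof of Nazarov's inequality. arXiv:1711.10696.

Chiang, H. D., K. Kato, and Y. Sasaki (2023). Inference for high-dimensional exchangeable arrays. *Journal of the American Statistical Association* 118.

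Davezies, L., X. D'Haultfœuille, and Y. Guyonvarch (2025). Analytic inference with two-way clustering. arXiv:2506.20749.

Dehling, H. and T. Mikosch (1994). Random quadratic forms and the bootstrap for U-statistics. *Journal of Multivariate Analysis* 51.

de la Peña, V. H. and E. Giné (1999). *Decoupling: From Dependence to Independence*. Springer.

Hounyo, U. and J. Lin (2026). Bootstrap inference under general two-way clustering with serially and spatially dependent common effects. arXiv:2605.00709.

Hounyo, U., J. Lin, X. Song, and H. Wang (2026). Uniform inference for two-way clustered data. arXiv:2611.16584.

Imai, S. and Y. Koike (2025). Gaussian approximation for high-dimensional U-statistics with size-dependent kernels. arXiv:2504.10866.

Janson, S. (1997). *Gaussian Hilbert Spaces*. Cambridge University Press.

LeMinh, T. (2026). Uniform inference for U-statistics of exchangeable arrays under degeneracy. arXiv:2611.11388.

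Menzel, K. (2021). Bootstrap with cluster-dependence in two or more dimensions. *Econometrica* 89.

Owen, A. B. and D. Eckles (2012). Bootstrapping data arrays of arbitrary order. *Annals of Applied Statistics* 6.

Rio, E. (2009). Moment inequalities for sums of dependent random variables under projective conditions. *Journal of Theoretical Probability* 22.

Sturma, N., M. Drton, and D. Leung (2024). Testing many constraints in possibly irregular models using incomplete U-statistics. *Journal of the Royal Statistical Society, Series B* 86.

Vijaykumar, S. (2026). A scale-free density bound for Gaussian maxima. arXiv:2605.29066.
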